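\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\id}{{\rm id}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\halg}{h_{\rm alg}}

\begin{document}

\title[Entropy of autoequivalences]{Algebraic versus topological entropy for autoequivalences of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of an automorphism of a smooth projective variety is attained on algebraic cycles. We show that this fails for autoequivalences of the derived category. Among complex Calabi--Yau varieties, the statement holds in dimension at most $3$ and fails in every dimension at least $4$. In every characteristic, autoequivalences which fix all of the even cohomology can act on the odd cohomology through an arithmetic group of arbitrarily large rank.
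\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. An automorphism $\varphi$ of $X$ acts on the $\ell$-adic cohomology $H^\bullet(X)$, and on the ring $CH^\bullet_{\rm num}(X)_\Q$ of cycles modulo numerical equivalence. Esnault and Srinivas \cite{ES} call the logarithms of the two spectral radii the \emph{topological} and the \emph{algebraic entropy} of $\varphi$. They proved that the two agree on surfaces, so that the entropy is attained in even degree, and they asked about higher dimension. Truong \cite{Truong} and Shuddhodan \cite{Sh1,Sh2} answered this positively. Xie \cite{Xie} went on to prove the equality in each even degree separately.

An autoequivalence $\Phi$ of the bounded derived category $D^b(X)$ acts on the same two spaces. So $\htop(\Phi)$ and $\halg(\Phi)$ are defined in the same way, and $0\le\halg(\Phi)\le\htop(\Phi)$. Both numbers occur in categorical dynamics. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} compare their categorical entropy with $\htop$, while Kikuta and Takahashi \cite{KT} conjectured that it equals $\halg$. That conjecture holds for abelian varieties \cite{Fan2} and fails in general \cite{Fan,Ouchi,Mattei,Yoshida}. The counterexamples separate the category from its cohomology. We know of no earlier example which separates the cohomology from the cycles.

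We ask whether the theorem of Esnault--Srinivas, Truong and Shuddhodan holds for autoequivalences. Call $X$ \emph{Calabi--Yau} if $\omega_X\cong\sO_X$ and $H^i(X,\sO_X)=0$ for $0<i<\dim X$. Our main result is a negative answer.

\begin{thm}\label{main}
Let $d\ge4$. Assume that $d$ is even, with $k$ arbitrary, or that $d$ is odd and $k=\C$. Then there are a Calabi--Yau variety $X$ of dimension $d$ over $k$ and an autoequivalence $\Phi$ of $D^b(X)$ which fixes the cohomology class of every algebraic cycle, and for which
\[\halg(\Phi)=0,\qquad \htop(\Phi)=\log\lambda_d>0 .\]
Here $\lambda_d$ is the larger root of $t^2-(9d^2+2)t+1$. If $d$ is even, $\Phi$ is the identity on all of the even degree cohomology. If $d$ is odd, it is the identity on the odd degree cohomology.
\end{thm}

For $d=4$ one can take any smooth divisor $X$ of type $(1,3)$ in $W\times\PP^2$, where $W$ is a smooth quartic threefold. Then $\lambda_4=73+12\sqrt{37}$. Taking $k=\bar\F_p$ gives examples defined over finite fields.

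In higher dimension the group of such autoequivalences is large.

\begin{thm}\label{arith}
Let $m\ge2$, let $W$ be a smooth quartic threefold over $k$, and let $X\subset W\times\PP^m\times\PP^m$ be a smooth anticanonical divisor. There are a symplectic lattice $\Lambda$ of rank $m(m+1)$, an isomorphism
\[H^{\rm odd}(X)\cong H^3(W)\otimes\Lambda,\]
and a group $G$ of autoequivalences of $D^b(X)$, such that $G$ acts trivially on $H^{\rm ev}(X)$ and its image in ${\rm GL}(H^{\rm odd}(X))$ is $1\otimes\Gamma$, with $\Gamma$ of finite index in $\Sp(\Lambda)$.
\end{thm}

Thus, up to passing to a power, triviality on cycles puts no restriction on the algebraic units which occur as eigenvalues.

\begin{cor}\label{units}
Let $\alpha$ be an algebraic unit. Over any $k$, some power $\alpha^N$, $N\ge1$, is an eigenvalue on $H^{\rm odd}(X)$ of an autoequivalence of a Calabi--Yau variety $X$ which is the identity on $H^{\rm ev}(X)$.
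\end{cor}

Two positive statements remain. The first shows that the bound $d\ge4$ is optimal for complex Calabi--Yau varieties. The second shows that over $\bar\F_p$ the missing entropy is found on the cycles of $X\times X$.

\begin{prop}\label{positive}
Let $\Phi$ be an autoequivalence of $D^b(X)$, and $d=\dim X$.
\begin{itemize}
\item[(i)] Suppose that $k=\C$ and that $H^i(X,\Q)$ is spanned by algebraic classes for all $i\ne d$. Then $\htop(\Phi)=\halg(\Phi)$. This applies to all Calabi--Yau varieties of dimension $d\le3$.
\item[(ii)] If $k=\bar\F_p$, then $\htop(\Phi)=\halg(\id\boxtimes\Phi)$, where $\id\boxtimes\Phi$ acts on $D^b(X\times X)$.
\end{itemize}
\end{prop}

Our varieties map to a Fano hypersurface $W\subset\PP^{n+1}$ of degree $n+1$. We compose the spherical twist relative to $W$ with the inverse of the twist in a line bundle. The result acts with finite order on the classes coming from $\PP^{n+1}$, but as a transvection on those coming from the primitive cohomology of $W$. Its $(n+1)$-st power keeps only the transvection, and products of conjugates of this power have positive entropy.

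The functors are known ones, going back to Seidel and Thomas \cite{ST}. The composite is an instance of the factorization of twists in \cite{AA}, and the finite order reflects Kuznetsov's theorem \cite{Kuz} that $\sO_W^\perp$ is a fractional Calabi--Yau category. Fan \cite{Fan} uses a similar periodicity on Calabi--Yau hypersurfaces. We prove what we need of this by direct calculation. The new point is the different behaviour on the two kinds of classes, and its consequences.

We fall short of a complete answer in low dimension: we do not treat surfaces and threefolds outside the scope of Proposition~\ref{positive}(i). Nor do we settle the problems which remain open for maps, namely semisimplicity and the comparison of dynamical degrees of correspondences proposed in \cite{Truong}.

\section{Some preliminaries on kernels and twists}

We write $H^\bullet(Z)$ for $H^\bullet_{\text{\rm \'et}}(Z,\Q_\ell)$, with $\ell$ invertible in $k$ and with Tate twists trivialized. Absolute values are taken with respect to a fixed embedding $\bar\Q_\ell\subset\C$. Over $\C$ we may use singular cohomology with $\Q$-coefficients instead.

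A kernel $K\in D^b(Z\times Z')$ defines a functor $D^b(Z)\to D^b(Z')$ and a linear map
\[K^H:H^\bullet(Z)\to H^\bullet(Z'),\qquad K^H(a)=p'_*\big(p^*(a\cdot\td_Z)\cdot\ch(K)\big),\]
where $p,p'$ are the projections. The map $K^H$ is additive in exact triangles of kernels. It preserves the parity of the degree, and takes algebraic classes to algebraic classes. By Grothendieck--Riemann--Roch, it is compatible with the convolution $*$ of kernels, and $\sO_\Delta^H=1$. The same formula defines the action on $CH^\bullet_{\rm num}(Z)_\Q$.

By Orlov's theorem, an autoequivalence $\Phi$ has a kernel, unique up to isomorphism. We write $\Phi^H$ for its action. This is conjugate, by $\sqrt{\td}$, to the action defined with Mukai vectors. See \cite[Chapter~5]{Huy} for these facts. For $\Phi=\varphi^*$ we recover the usual action of $\varphi$. As $CH^\bullet_{\rm num}(Z)\otimes\Q_\ell$ is a subquotient of $H^\bullet(Z)$, one has $\halg\le\htop$.

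We use the theorem on spherical functors (see \cite{Add,AL}) in the following form.

\begin{thm}[{\cite[Introduction]{Mea}}]\label{spherical}
Let $K\in D^b(Z\times Z')$ be a kernel, with right and left adjoint kernels $K_r$ and $K_l$. Let $C$ be the cone of the unit $\sO_{\Delta_Z}\to K_r*K$. If $C$ defines an autoequivalence and $K_r\cong C*K_l$, then the cone of the counit $K*K_r\to\sO_{\Delta_{Z'}}$ defines an autoequivalence of $D^b(Z')$, called the twist.
\end{thm}

The following notation is kept until the end of Section~\ref{s:arith}. Let $n\ge3$, and let $W\subset\PP^{n+1}$ be a smooth hypersurface of degree $n+1$, so that $\omega_W=\sO_W(-1)$. Let $R$ be $\PP^2$ or $\PP^m\times\PP^m$. The anticanonical bundle of $Y=W\times R$ is very ample. Let
\[i:X\hookrightarrow Y\]
be a smooth anticanonical divisor, with projections $\pi:X\to W$ and $\sigma:X\to R$. Put $d=\dim X$. Then $d-n=\dim R-1$ is \emph{odd}.

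We have $\omega_X\cong\sO_X$ by adjunction. Since $H^j(Y,\sO_Y)=0$ for $j>0$, Serre duality and the sequence
\begin{equation}\label{seq}
0\to\omega_Y\to\sO_Y\to i_*\sO_X\to0
\end{equation}
show that $X$ is Calabi--Yau.

\begin{lem}\label{twist}
For a line bundle $L$ on $R$, the functor
\[F_L:D^b(W)\to D^b(X),\qquad E\mapsto\sigma^*L\otimes\mathbf L\pi^*E,\]
satisfies the hypotheses of Theorem~\ref{spherical}.
\end{lem}

\begin{proof}
The direct images of $\sO_Y$ and $\omega_Y$ on $W$ are $\sO_W$ and $\omega_W[-\dim R]$. By \eqref{seq}, the only nonzero cohomology sheaves of $\mathbf R\pi_*\sO_X$ are
\begin{equation}\label{direct}
\pi_*\sO_X=\sO_W,\qquad R^{d-n}\pi_*\sO_X=\omega_W .
\end{equation}
The kernel $K$ of $F_L$ is $\sigma^*L$, placed on the graph of $\pi$, and $K_r$ is $\sigma^*L^{-1}$, placed on the same graph. Hence $K_r*K\cong\Delta_*\mathbf R\pi_*\sO_X$.

The unit is nonzero, because $K\ne0$. A map from a sheaf to a complex concentrated in degrees $\ge0$ is determined by its effect in degree $0$, which here is a scalar. So the unit is an isomorphism in degree $0$, and $C\cong\Delta_*\omega_W[n-d]$. This defines an autoequivalence.

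Finally, by \cite[Proposition~5.9]{Huy},
\[K_r\cong K^\vee\otimes\omega_W[n],\qquad K_l\cong K^\vee\otimes\omega_X[d]\cong K^\vee[d].\]
Thus $K_r\cong C*K_l$.
\end{proof}

Let $T_L$ be the twist of $F_L$. As $X$ is Calabi--Yau, the line bundle $\sigma^*L$ is a spherical object. Let $S_L$ be its twist \cite{ST}; this is the case of Theorem~\ref{spherical} where $Z$ is a point. We define
\begin{equation}\label{theta}
\Theta_L=(T_L\circ S_L^{-1})^{n+1},\qquad G=\langle\,\Theta_L:\ L\in{\rm Pic}(R)\,\rangle\subset{\rm Aut}\,D^b(X).
\end{equation}
Theorems~\ref{main} and \ref{arith} will follow from a description of the action of $G$ on cohomology.

\section{Using the cohomology of the hypersurface}

Let $h\in H^2(W)$ be the hyperplane class. We have
\[H^\bullet(W)=A\oplus P,\]
where $A$ has basis $1,h,\dots,h^n$, and $P\subset H^n(W)$ is the primitive part. The space $P$ is nonzero, and $hP=0$. Let ${\rm pr}$ be the projection onto $P$. Put
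\[x=\ch(\omega_W)=e^{-h},\qquad \chi(a)=\int_Wa\cdot\td_W,\qquad\epsilon=(-1)^n .\]
Since $\td_W\in A$, we have
\begin{equation}\label{basic}
\chi(1)=1,\qquad\chi(x)=\epsilon,\qquad \chi(p)=0\ \text{ and }\ xp=p\quad(p\in P).
\end{equation}
We also write $x$ for multiplication by $x$. By \eqref{basic}, the operator
\[b(a)=a-\epsilon\chi(a)x\]
on $H^\bullet(W)$ is the projector onto $\ker\chi$ along the line spanned by $x$. It preserves $A$ and is the identity on $P$. Put $M=bxb$.

\begin{lem}\label{period}
One has $b+M+M^2+\dots+M^n=(n+1)\,{\rm pr}$.
\end{lem}

\begin{proof}
On $P$, each term on the left is the identity. Each term kills the vector $x$. It remains to show that the characteristic polynomial of $M$ on the $n$-dimensional space $b(A)$ is $1+t+\dots+t^n$, and then to apply the Cayley--Hamilton theorem.

Consider the operator $B=bx$ on $A$. Its image is $b(A)$, on which it agrees with $M$. So $\det(t-B)=t\det(t-M|_{b(A)})$. Now $B(a)=xa-\epsilon\chi(xa)x$ is a rank one perturbation of the unipotent operator $x$. Expanding in $t^{-1}$, we get
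\[\det(t-B)=(t-1)^{n+1}\Big(1+\epsilon\sum_{j\ge0}\chi(x^{j+2})\,t^{-j-1}\Big).\]
By Riemann--Roch and Serre duality,
\[\epsilon\chi(x^{j+2})=\chi(W,\sO_W(j+1))=h^0(W,\sO_W(j+1)).\]
So the second factor is the Hilbert series of $W$ in the variable $t^{-1}$. Therefore
\[\det(t-B)=(t-1)^{n+1}\,\frac{1-t^{-n-1}}{(1-t^{-1})^{n+2}}=t\,\frac{t^{n+1}-1}{t-1}.\qedhere\]
\end{proof}

By Grothendieck--Riemann--Roch, $F_L$ and its right adjoint act on cohomology by
\[f_L(a)=\pi^*a\cdot\sigma^*\ch(L),\qquad g_L(z)=\td_W^{-1}\cdot\pi_*\big(z\cdot\sigma^*\ch(L^{-1})\cdot\td_X\big).\]

\begin{prop}\label{key}
For every line bundle $L$ on $R$,
\[\Theta_L^H=1-(n+1)\,f_L\circ{\rm pr}\circ g_L .\]
\end{prop}

\begin{proof}
We drop the index $L$. Since $d-n$ is odd, \eqref{direct} gives $gf=1-x$. Let $u$ be the operator $a\mapsto\chi(a)\cdot1$ on $H^\bullet(W)$. The triangles defining the two twists give
\[T^H=1-fg,\qquad S^H=1-fug .\]
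For the second formula, note that $f(1)=\sigma^*\ch(L)$, and that $\chi(gz)=\int_Xz\cdot\sigma^*\ch(L^{-1})\cdot\td_X$.

By \eqref{basic}, $u(1-x)u=(1-\epsilon)u$. It follows that $(S^H)^{-1}=1+\epsilon fug$. Hence $\psi=T^H(S^H)^{-1}$ is given by
\[\psi=1-fg+\epsilon fug-\epsilon f(1-x)ug=1-f(1-\epsilon xu)g=1-fbg .\]
Since $b^2=b$, we get
\[\psi fb=fb-fb(1-x)b=fbM .\]
Therefore
\[1-\psi^{n+1}=\sum_{j=0}^n\psi^j(1-\psi)=\sum_{j=0}^n\psi^jfbg=f\,(b+M+\dots+M^n)\,g ,\]
and Lemma~\ref{period} applies.
\end{proof}

Next we describe the subspace on which $G$ acts nontrivially. Let $\chi_R$ be the Euler form on $K_0(R)$. As $\dim R$ is even, Serre duality gives
\begin{equation}\label{form}
\langle v,w\rangle:=\chi_R(v,w)-\chi_R(w,v)=\chi_R(v,w)-\chi_R(v,w\otimes\omega_R).
\end{equation}
Let $\Lambda$ be the quotient of $K_0(R)$ by the radical of this alternating form. It is a lattice with a nondegenerate alternating form, and it is generated by the classes of line bundles.

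The form $\chi_R$ is nondegenerate, and $1-\ch(\omega_R)$ is $c_1(R)$ times a unit. So
\begin{equation}\label{radical}
w\text{ lies in the radical}\iff c_1(R)\cdot\ch(w)=0 .
\end{equation}
Let $\Gamma\subset\Sp(\Lambda)$ be the group generated by the transvections
\[\theta_L(w)=w-(n+1)\langle L,w\rangle L,\qquad L\in{\rm Pic}(R).\]

\begin{prop}\label{action}
The formula $\iota(p\otimes w)=\pi^*p\cdot\sigma^*\ch(w)$ defines an injection $\iota:P\otimes\Lambda\to H^\bullet(X)$. Let $U$ be its image.
\begin{itemize}
\item[(i)] The group $G$ preserves $U$ and acts trivially on $H^\bullet(X)/U$. On $U$, the element $\Theta_L$ acts as $1\otimes\theta_L$.
\item[(ii)] If $n$ is odd, $G$ acts trivially on $H^{\rm ev}(X)$, and $U=H^{\rm odd}(X)$.
\item[(iii)] If $n$ is even, $k=\C$ and $W$ is very general, then $G$ acts trivially on $H^{\rm odd}(X)$ and fixes every algebraic class.
\end{itemize}
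\end{prop}

\begin{proof}
First regard $\iota$ as a map on $P\otimes K_0(R)$. By \eqref{seq} and Riemann--Roch, $i_*\td_X=\td_W\td_R\,(1-x\,\ch(\omega_R))$. Using the projection formula, $xp=p$ and \eqref{form}, we find
\begin{equation}\label{gi}
\begin{split}
g_L\,\iota(p\otimes w)&=p\int_R\ch(L^{-1})\,\ch(w)\,(1-\ch(\omega_R))\,\td_R\\
&=\langle L,w\rangle\,p .
\end{split}
\end{equation}
Line bundles generate $K_0(R)$. So the kernel of $\iota$ is contained in the tensor product of $P$ with the radical.

Conversely, let $w$ lie in the radical, and let $z\in H^j(Y)$ be a homogeneous component of $p\cdot\ch(w)$. As $[X]=h+c_1(R)$ and $hp=0$, we have $z\cdot[X]=0$ by \eqref{radical}. If $j\le d$, hard Lefschetz on $Y$ gives $z=0$. If $j>d$, then $i_*$ is injective on $H^j(X)$ by weak Lefschetz, and $i_*i^*z=0$ gives $i^*z=0$. Thus $\iota(p\otimes w)=0$, which proves the first assertion.

(i) We have $f_L(p)=\iota(p\otimes L)$ for $p\in P$. So $\Theta_L^H-1$ has image in $U$, by Proposition~\ref{key}. The formula on $U$ follows from \eqref{gi}.

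(ii) The map $g_L$ preserves parity, and $P$ is odd. So ${\rm pr}\circ g_L$ vanishes on $H^{\rm ev}(X)$. Next, $U=i^*H^{\rm odd}(Y)$ by the K\"unneth formula. The map $i^*$ is surjective in degrees $<d$ by weak Lefschetz, and hence in degrees $>d$ by hard Lefschetz on $X$ \cite{Del}. Since $d$ is even, $U=H^{\rm odd}(X)$.

(iii) The first statement again follows from parity. By Noether's theorem \cite[Expos\'e XIX]{SGA7}, a very general complex hypersurface of even dimension $\ge4$ and degree $\ge3$ has no nonzero primitive algebraic class. If $z$ is algebraic, so is $g_L(z)$. Then so is ${\rm pr}(g_L(z))$, which differs from it by a polynomial in $h$ with rational coefficients. Hence ${\rm pr}(g_L(z))=0$.
\end{proof}

\section{The case of the projective plane}

We prove Theorem~\ref{main}. Take $R=\PP^2$ and $n=d-1$. If $d$ is odd, take $W$ very general over $\C$.

The lattice $\Lambda$ has rank $2$, with basis $e_0=\sO$, $e_1=\sO(1)$, and
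\[\langle e_0,e_1\rangle=\chi(\PP^2,\sO(1))-\chi(\PP^2,\sO(-1))=3 .\]
As $n+1=d$, in this basis
\[\theta_{\sO}=\begin{pmatrix}1&-3d\\0&1\end{pmatrix},\qquad
\theta_{\sO(1)}=\begin{pmatrix}1&0\\3d&1\end{pmatrix}.\]
Put
\[\Phi=\Theta_{\sO}^{-1}\circ\Theta_{\sO(1)} .\]
By Proposition~\ref{action}(i), $\Phi$ is the identity on $H^\bullet(X)/U$. On $U=P\otimes\Lambda\ne0$ it acts through the matrix
\[\begin{pmatrix}1+9d^2&3d\\3d&1\end{pmatrix},\]
which has determinant $1$ and trace $9d^2+2$. Hence $\htop(\Phi)=\log\lambda_d$.

If $d$ is even, then $n$ is odd, and $\Phi$ is the identity on $H^{\rm ev}(X)$ by Proposition~\ref{action}(ii). If $d$ is odd, Proposition~\ref{action}(iii) applies. In both cases $\Phi$ fixes all algebraic classes, so $\halg(\Phi)=0$. \qed

\begin{rmk}
Since $3d\ge2$, the two matrices $\theta_\sO$, $\theta_{\sO(1)}$ generate a free group. So $\Theta_\sO$ and $\Theta_{\sO(1)}$ generate a free group of rank $2$, which fixes all algebraic classes and acts faithfully on cohomology.
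\end{rmk}

\begin{rmk}
Take the fourfold $X$ above, and let $\Phi\boxtimes\id$ act on $X\times\PP^{d-4}$. This gives, over every $k$ and in every dimension $d\ge4$, an autoequivalence of positive topological entropy which is the identity on even cohomology.
\end{rmk}

\section{The case of a product of projective spaces}\label{s:arith}

We prove Theorem~\ref{arith}. Take $n=3$ and $R=\PP^m\times\PP^m$, with $m\ge2$. By hard Lefschetz, the kernel of multiplication by $c_1(R)$ on $H^\bullet(R)$ has dimension $b_{2m}(R)=m+1$. By \eqref{radical}, $\Lambda$ has rank $(m+1)^2-(m+1)=m(m+1)$.

In view of Proposition~\ref{action}(i) and (ii), we only have to show that $\Gamma$ has finite index in $\Sp(\Lambda)$. We use a criterion of Singh and Venkataramana.

\begin{thm}[{\cite[Theorem~1.2]{SV}}]\label{SV}
Let $\Lambda$ be a lattice with a nondegenerate integral alternating form, and let $\Gamma\subset\Sp(\Lambda)$ be Zariski dense. Suppose that $\Gamma$ contains transvections $C_1,C_2,C_3$, with $(C_j-1)\Lambda=\Z w_j$, such that
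\begin{itemize}
\item[(a)] the $\Q$-span $E$ of $w_1,w_2,w_3$ has dimension $3$, and the form is nonzero on $E$;
\item[(b)] the group generated by the restrictions $C_j|_E$ contains a nontrivial element of the unipotent radical of the symplectic group of $E$.
\end{itemize}
Then $\Gamma$ has finite index in $\Sp(\Lambda)$.
\end{thm}

\begin{lem}
Our group $\Gamma$ is Zariski dense in $\Sp(\Lambda_\Q)$.
\end{lem}

\begin{proof}
Identify ${\rm Sym}^2\Lambda_\Q$ with the symplectic Lie algebra, by letting $vw$ act as $y\mapsto\langle v,y\rangle w+\langle w,y\rangle v$. Then $[v^2,w^2]=4\langle v,w\rangle\,vw$.

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\Gamma$. Write $[L]$ for the class of $L$ in $\Lambda$. Since $\theta_L$ is unipotent, $\mathfrak g$ contains $\log\theta_L$, which is a nonzero multiple of $[L]^2$. So for all line bundles $L,L'$,
\[\langle L,L'\rangle\,[L][L']\in\mathfrak g .\]
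Both $\langle L,L'\rangle$ and the class of $[L][L']$ modulo $\mathfrak g$ are polynomial functions of $(L,L')\in{\rm Pic}(R)^2=\Z^4$. The first is not identically zero, so the second is. Line bundles span $\Lambda$, and hence $\mathfrak g={\rm Sym}^2\Lambda_\Q$.
\end{proof}

To check (a) and (b) we use two commuting transvections, as in \cite[Proposition~4.1]{MS}. Let $v_1,v_2,v_3\in\Lambda$ be the classes of $\sO(1,0)$, $\sO(0,1)$, $\sO$. Let $C_1,C_2,C_3$ be the corresponding transvections $\theta_L$. Each $w_j$ is a nonzero multiple of $v_j$. Since $\sO_{\PP^m}(-1)$ has no cohomology,
\[\langle v_1,v_2\rangle=0,\qquad\langle v_3,v_1\rangle=\langle v_3,v_2\rangle=m+1 .\]
So $e=v_1-v_2$ is orthogonal to $v_1,v_2,v_3$.

Let $h_1,h_2$ be the hyperplane classes on $R$. The term of degree $4$ in $c_1(R)\cdot\ch(e)$ is $(m+1)(h_1^2-h_2^2)$, which is nonzero because $m\ge2$. Thus $e\ne0$ in $\Lambda$, by \eqref{radical}. As $v_1,v_3$ span a nondegenerate plane, $E$ has dimension $3$ and radical $\Q e$. This proves (a).

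The element $C_1C_2^{-1}$ fixes $v_1$ and $v_2$, and sends $v_3$ to $v_3+4(m+1)e$. It is nontrivial on $E$, and trivial on both $\Q e$ and $E/\Q e$. This proves (b), and hence Theorem~\ref{arith}. \qed

\begin{proof}[Proof of Corollary~\ref{units}]
Let $D\in{\rm GL}_r(\Z)$ be the companion matrix of the minimal polynomial of $\alpha$. Choose $m\ge2$ with $m(m+1)\ge2r$. In a symplectic basis of $\Lambda_\Q$, the matrix $\gamma=D\oplus{}^tD^{-1}\oplus1$ is symplectic. It preserves a lattice commensurable with $\Lambda$, so some positive power of it lies in $\Sp(\Lambda)$. By Theorem~\ref{arith}, some positive power $\gamma^N$ lies in $\Gamma$. Any element of $G$ acting as $1\otimes\gamma^N$ has the required properties.
\end{proof}

\section{Some complements}

\subsection{Hodge theory and Proposition~\ref{positive}(i)}

The argument is the one used over $\C$ in \cite[Proposition~5.1]{ES}, where it is credited to Oguiso.

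Let $\Phi^M=\sqrt{\td_X}\,\Phi^H\sqrt{\td_X}^{\,-1}$ be the action defined with Mukai vectors. It preserves each of the spaces $\bigoplus_{p-q=j}H^{p,q}(X)$. It also preserves the Mukai pairing $\int_Xe^{c_1(X)/2}\,v^\vee w$, where $v^\vee=(\sqrt{-1})^jv$ for $v$ of degree $j$. See \cite[Propositions~5.39 and~5.44]{Huy}.

Let $N\subset H^\bullet(X,\Q)$ be the span of the algebraic classes. It is a graded subring containing the Chern classes of $X$, and $\Phi^M(N)=N$. Its orthogonal complement $V$ for the cup product is therefore also its orthogonal complement for the Mukai pairing. So $V$ is stable under $\Phi^M$.

By hypothesis $V\subset H^d(X,\Q)$. As $V$ is an $N$-module, an ample class kills it. Thus $V$ is a sub-Hodge structure of the primitive cohomology. On $V$, the map $\Phi^M$ preserves the Hodge decomposition and the cup product. By the Hodge--Riemann relations it preserves a positive definite Hermitian form, so its eigenvalues on $V$ have absolute value $1$.

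The same then holds on $H^\bullet(X,\Q)/N$, which is dual to $V$, and on $N\cap V$, which is the kernel of $N\to CH^\bullet_{\rm num}(X)_\Q$. Hence $\htop(\Phi)=\halg(\Phi)$.

For Calabi--Yau varieties of dimension at most $2$ the hypothesis is clear. On a Calabi--Yau threefold, $H^1=H^5=0$. The group $H^2$ is algebraic by the Lefschetz $(1,1)$ theorem, and then so is $H^4$, by hard Lefschetz. \qed

\subsection{Finite fields and Proposition~\ref{positive}(ii)}

The functor $\id\boxtimes\Phi$ acts on $H^\bullet(X\times X)$ as $1\otimes\Phi^H$. Hence $\halg(\id\boxtimes\Phi)\le\htop(\Phi)$.

For the converse we use Jannsen's trace argument \cite{Jan}. Let $K$ be the kernel of $\Phi$, so that $\id\boxtimes\Phi$ is convolution with $K$. Let $Q(t)\in\Q[t]$ be its characteristic polynomial on $CH^\bullet_{\rm num}(X\times X)_\Q$. Applying $Q(\id\boxtimes\Phi)$ to $\ch(\sO_\Delta)$, we see that $Q(\Phi^H)$ is induced by a numerically trivial correspondence $\gamma$.

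Over $\bar\F_p$, the projectors $e_+,e_-$ onto even and odd cohomology are algebraic, by Katz and Messing \cite{KM}. So $\gamma^je_\pm$ is numerically trivial for all $j\ge1$. By the Lefschetz formula it has trace zero. Hence $Q(\Phi^H)$ is nilpotent, and every eigenvalue of $\Phi^H$ is a root of $Q$. \qed

\subsection{Categorical entropy}

Let $X$ be the complex fourfold of Theorem~\ref{main}. A smooth quartic threefold has $b_3=60$, so the supertrace of $\Phi^j$ on $H^\bullet(X)$ is
\[\dim H^{\rm ev}(X)-60\,(\lambda_4^j+\lambda_4^{-j}).\]
By the Lefschetz formula for Hochschild homology, this is the Euler characteristic of $HH_*(\Phi^j)$. The exponential growth rate of $\dim HH_*(\Phi^j)$ is at most the categorical entropy of $\Phi$; see \cite[\S2.2]{KO} for both facts. So the categorical entropy is at least $\log\lambda_4$, although $\Phi$ is the identity on the numerical Grothendieck group. Here the failure of the equality conjectured in \cite{KT} is already visible in odd cohomology.

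\end{document}
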